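# How many Schalkwijk–Kailath modes achieve Gaussian feedback capacity?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su, Han and Shamai found the best rate of second-order Schalkwijk–Kailath (SK) recursions over autoregressive Gaussian channels. We extend their formula to every order and every noise spectrum with integrable logarithm. We then bound the order needed to achieve feedback capacity by the inertia of the past–future covariance matrix of the noise, and show that the bound is sharp. This gives an explicit feedback capacity for a large class of noises, including fractional Gaussian and ARFIMA$(0,d,0)$ noise. For every real-analytic spectrum, one finite order achieves capacity at all powers. For $C^\infty$ spectra this can fail, and our example disproves Kim's component-removal assertion.

## 1. Setting and previous results

Consider the channel $Y_n=X_n+Z_n$ with noiseless feedback and average power $P>0$. Its capacity in nats is $C_{\rm FB}(P)$. The noise is real, centred, stationary and Gaussian, with covariances $r_k$ and a spectral density $S$ satisfying $\log S\in L^1$.

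Unmarked integrals and $\|\cdot\|$ refer to normalized Lebesgue measure and the $L^2$ norm on the unit circle $\mathbb T$. The Hardy spaces of the disc $\mathbb D$ are $\mathcal H^p$. A holomorphic function is *real* if its Taylor coefficients are real. Write
$$S=|H|^2,\qquad H(z)=\sum_{k\ge0}h_kz^k\ \text{ real and outer},\qquad h_0=1 .$$
The normalization $h_0=1$ only rescales $P$.

An *SK recursion of order $q$* takes $V_1,\dots,V_q$ i.i.d. standard normal and independent of $Z$, and sends $X_n=V_n$ for $n\le q$. For $n>q$,
$$V_n=c_1V_{n-1}+\dots+c_qV_{n-q},\qquad X_n=V_n-\mathbb E[V_n\mid Y_1^{n-1}],$$
with real $c_i$. Its rate is $\lim\frac1nI(V_1^n;Y_1^n)$ and its power is $\limsup\frac1n\sum_{i\le n}\mathbb EX_i^2$. Let $C_q(P)$ be the supremum of the rates of recursions of order at most $q$ and power at most $P$. By the Cover–Pombra theorem [7], $C_q\le C_{\rm FB}$.

The best previous results are as follows.

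* **Su, Han and Shamai [1]** give formulas for $C_1$ and $C_2$ for AR($p$) noise. They show that the corrected form $C_1=C_{\rm FB}$ of Butman's conjecture [8] fails for some AR(2) noises. They ask about orders $q>2$, convergence of the hierarchy, and how the spectrum determines the minimal order.
* **Elia [9] and Liu and Elia [10]** treat encoders of any dimension for rational spectra. The rate is given by the unstable eigenvalues, and the power by a Riccati equation.
* **Kim [2, Theorem 3.2]** proved that
$$C_{\rm FB}(P)=\sup\ \tfrac12\int\log\frac{S_V+|1+B|^2S}{S},\tag{1}$$
over even spectra $S_V\ge0$ and real $B\in z\mathcal H^2$ with $\int(S_V+|B|^2S)\le P$. He also asserted that a maximizer can be replaced by one with $S_V=0$ [2, Corollary 4.4], and that a $k$-dimensional SK scheme is optimal for ARMA noise of order $k$. Derpich and Østergaard [3] found a gap in the proofs of these two assertions. It does not affect (1).
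* **Fay and Sabag [4]** closed the gap for rational spectra. Their optimal SK scheme has dimension at most the state dimension of the noise.
* **Su, Xu and Han [5]** proved that imposing $S_V=0$ never changes the supremum (1). For nonwhite noise they showed that there is at most one maximizer, and that it has $S_V=0$ if $S$ is rational.

To my knowledge, a single explicit equation for $C_{\rm FB}$ was known only for ARMA(1,1) noise [2] and its interleavings. Higher-order rational spectra required a polynomial system [6] or a convex program (see [4]).

## 2. Results

Let $\mathcal B_q$ be the set of real Blaschke products
$$b(z)=\prod_{j=1}^m\frac{z-a_j}{1-\bar a_jz},\qquad 0\le m\le q,\quad 0<|a_j|<1 .$$
Put
$$R(b)=-\log|b(0)|,\qquad \Pi(b)=\sum_{n\ge0}\Big|\sum_{a:\,b(a)=0}\operatorname*{Res}_{z=a}\frac{z^{n-1}H(z)}{b(z)}\Big|^2 .$$
When the zeros are simple, summing the geometric series gives
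$$\Pi(b)=\sum_{j,k}\frac{u_j\bar u_k}{1-a_j\bar a_k},\qquad u_j=\frac{H(a_j)}{a_j\,b'(a_j)} .\tag{2}$$

**Theorem 1 (all orders, all spectra).** Let $\gamma_1,\dots,\gamma_m$ be the characteristic roots of modulus greater than $1$ of an SK recursion of order $q$, counted with multiplicity. Let $b$ have zeros $a_j=1/\gamma_j$. Then the rate is $R(b)$, and $\liminf\mathbb EX_n^2\ge\Pi(b)$. If $m=q$, then $\mathbb EX_n^2\to\Pi(b)$. Moreover,
$$C_q(P)=\max\{R(b):b\in\mathcal B_q,\ \Pi(b)\le P\}.\tag{3}$$

For $q=2$ and AR noise, these are the rate and power formulas of the main theorem of [1].

Our main result concerns the past–future covariance matrix
$$\Gamma=\big(\mathbb E\,Z_{-i}Z_{j+1}\big)_{i,j\ge0}=(r_{i+j+1})_{i,j\ge 0}.$$
Its *inertia* $(n_+,n_-)$ consists of the suprema of the numbers of positive and of negative eigenvalues of its finite principal sections. Either number may be infinite.

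**Theorem 2 (inertia bound).** Suppose the noise is nonwhite and $\min(n_+,n_-)<\infty$. Put
$$q_*=\min\{\,n_++n_-,\ \ 2\min(n_+,n_-)+1\,\}.$$

(a) $C_{q_*}(P)=C_{\rm FB}(P)$ for every $P>0$.

(b) For every such pair $(n_+,n_-)\neq(0,0)$ and every $P>0$, some noise with this inertia has $C_{q_*-1}(P)<C_{\rm FB}(P)$. Here $C_0=0$.

(c) For every $p\ge1$ and $P>0$, $C_{p-1}(P)<C_p(P)=C_{\rm FB}(P)$ on a nonempty open set of AR($p$) channels.

For ARMA noise of order $k$ we have $n_++n_-=\operatorname{rank}\Gamma\le k$. So the first term in $q_*$ recovers the dimension bound of [2, 4]. The second term is new. It can equal $1$ when the rank is arbitrarily large or infinite.

**Corollary 3 (explicit capacity).** Suppose $\sigma\Gamma$ is positive semidefinite for some $\sigma\in\{1,-1\}$. Then Butman's first-order scheme is optimal at every power, and $C_{\rm FB}(P)=-\log x$, where $x$ is the unique root in $(0,1)$ of
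$$Px^2=(1-x^2)\,H(-\sigma x)^2 .$$
This applies to the following noises.

1. Any finite sum of independent, positively correlated AR(1) noises and white noise, with $\sigma=1$.
2. Fractional Gaussian noise of any Hurst index $\alpha\ne\frac12$, with $\sigma=\operatorname{sign}(2\alpha-1)$.
3. ARFIMA$(0,d,0)$ noise, $H=(1-z)^{-d}$ with $0<|d|<\frac12$. The equation is
$$Px^2=(1-x^2)\,(1+x\operatorname{sign}d)^{-2d}.$$

When both indices are infinite, a finite order can still suffice.

**Theorem 4 (analytic spectra).** If $S$ is real-analytic on $\mathbb T$, with zeros allowed, then there is a finite $q=q(S)$ such that $C_q(P)=C_{\rm FB}(P)$ for all $P>0$. If $S$ is nonconstant, the capacity-achieving $b$ is unique for each $P$.

**Theorem 5 (general spectra).**

(a) Let $q\ge1$ and $\delta_q^2=\sum_{k>q}h_k^2$. If $2\delta_q<\sqrt P$, then
$$\big(1-2\delta_q/\sqrt P\big)^2\,C_{\rm FB}(P)\le C_q(P)\le C_{\rm FB}(P).$$
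In particular, $C_q(P)\uparrow C_{\rm FB}(P)$.

(b) There are a strictly positive $S\in C^\infty(\mathbb T)$ and a $P>0$ for which (1) has a unique maximizer, and this maximizer has $S_V\ne0$. For this channel, $C_q(P)<C_{\rm FB}(P)$ for every $q$.

Thus Kim's Corollary 4.4 is false in general, although the value of the supremum is unaffected [5].

We use these standard facts about Hardy spaces [11]:

* inner–outer factorization;
* $\log|F(0)|\le\int\log|F|$ for nonzero $F\in\mathcal H^2$, with equality exactly when $F$ is outer;
* a nonzero $\mathcal H^2$ function cannot vanish on a subset of $\mathbb T$ of positive measure;
* Beurling's theorem: the polynomial multiples of an outer function in $\mathcal H^p$ are dense in $\mathcal H^p$, for $1\le p<\infty$.

## 3. Proof of Theorem 1

Write $f\equiv g \pmod b$ if $f-g$ vanishes at the zeros of $b$, with multiplicity.

**Step 1: $\Pi$ is a squared distance.** We claim that
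$$\Pi(b)=\min\{\|Q-H\|^2:\ Q\in b\mathcal H^2,\ Q(0)=1\}.\tag{4}$$
Write $Q=H-zg$. The constraint says that $g\in\mathcal H^2$ and $g\equiv H/z\pmod b$. Let $\eta$ be the sum of the principal parts of $H/(zb)$ at the zeros of $b$. Then $g=b\eta$ satisfies the constraint. On $\mathbb T$,
$$\eta=\sum_{n\ge0}z^{-n-1}\sum_{a:\,b(a)=0}\operatorname*{Res}_{w=a}\frac{w^{n-1}H(w)}{b(w)} .$$
Hence $b\eta\perp b\mathcal H^2$, so $b\eta$ is the solution of least norm. Its squared norm is $\Pi(b)$, which proves (4). We denote the minimizer in (4) by $Q_b$.

**Step 2: the information form.** Let $\mathcal V$ be the $q$-dimensional space of complex solutions $v=(v_n)_{n\ge1}$ of the recursion. Let $\Sigma_n$ be the covariance matrix of $Z_1^n$, and define the Hermitian form
$$J_n(v)=\sum_{i\le q}|v_i|^2+(v_1^n)^*\Sigma_n^{-1}v_1^n .$$
The vectors $Y_1^n$ and $(V+Z)_1^n$ determine each other. So, in the coordinates $v_1,\dots,v_q$, the form $J_n$ is the inverse conditional covariance of $V_1^q$ given $Y_1^n$. For $n>q$ this gives
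$$I(V_1^n;Y_1^n)=\tfrac12\log\det J_n,\qquad \mathbb EX_n^2=\max_{0\ne v\in\mathcal V}\frac{|v_n|^2}{J_{n-1}(v)}.\tag{5}$$
Split $\mathcal V=\mathcal V_u\oplus\mathcal V_s$ according to the roots of modulus greater than $1$ and at most $1$.

**Step 3: the unstable part.** Extend $v\in\mathcal V_u$ to all integer times and set $x_k=v_{n-k}$ for $k\ge0$. This identifies $\mathcal V_u$ with a space $E$ that does not depend on $n$. It is spanned by the sequences $k^sa_j^k$, with $s$ less than the multiplicity of $a_j$.

For $f=\sum f_kz^k$ holomorphic in $\mathbb D$, put $x(f)=\sum x_kf_k$. Then $E$ is exactly the space of linear functionals that depend only on $f \bmod b$. Since $\|\varphi H\|^2=\sum\varphi_k\bar\varphi_lr_{k-l}$ for polynomials $\varphi$,
$$(v_1^{n-1})^*\Sigma_{n-1}^{-1}v_1^{n-1}=\max_{0\ne\varphi\in\operatorname{span}(z,\dots,z^{n-1})}\frac{|x(\varphi)|^2}{\|\varphi H\|^2}.$$
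For fixed $x$, Beurling's theorem shows that this increases to
$$J_\infty(x)=\sup_{0\ne f\in z\mathcal H^2}\frac{|x(f/H)|^2}{\|f\|^2}.$$
This is finite. It is positive for $x\neq0$, because $z/H$ is invertible modulo $b$. Also $\sum_{i\le q}|x_{n-i}|^2\to0$. Thus, in the coordinates $x$, the form $J_{n-1}|_{\mathcal V_u}$ converges to the positive definite form $J_\infty$.

The map $v\mapsto x$ has determinant a fixed nonzero multiple of $\prod_j\gamma_j^n$. Hence, in a fixed basis of $\mathcal V_u$,
$$\log\det(J_{n-1}|_{\mathcal V_u})=2nR(b)+O(1).$$
The substitution $y(f)=x(f/H)$ is a bijection of $E$. Therefore
$$\max_{0\ne v\in\mathcal V_u}\frac{|v_n|^2}{J_{n-1}(v)}\longrightarrow\max_{0\ne y\in E}\frac{|y(H)|^2}{\|y|_{z\mathcal H^2}\|^2}=\min\{\|f\|^2:f\in z\mathcal H^2,\ f\equiv H \bmod b\}=\Pi(b).$$
The first equality is Hilbert space duality, and the second is (4). With (5), this proves both statements about power.

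**Step 4: the other roots add no rate.** The function $1/H$ is holomorphic in $\mathbb D$, so its coefficients grow subexponentially. Writing $\varphi=(\varphi H)(1/H)$ gives $\|\varphi\|\le e^{o(n)}\|\varphi H\|$ uniformly for $\deg\varphi<n$. That is, $\|\Sigma_n^{-1}\|\le e^{o(n)}$.

Elements of $\mathcal V_s$ grow at most polynomially. So Fischer's determinant inequality gives $\det J_n\le e^{o(n)}\det(J_n|_{\mathcal V_u})$. Conversely, $J_n$ dominates a fixed positive definite form, so the Schur complement of its $\mathcal V_u$ block is bounded below. Hence the rate is $R(b)$.

**Step 5: attainment.** Every $b\in\mathcal B_q$ of degree $m\ge1$ comes from a recursion of order $m$ whose roots are all unstable. This proves (3) with a supremum.

Suppose $b_j\in\mathcal B_q$ and $\limsup\Pi(b_j)\le P$. Write $Q_{b_j}=b_jF_j$, so that $F_j$ is bounded in $\mathcal H^2$. Pass to a subsequence along which the degree is constant, the zeros converge, and $F_j\to F$ weakly. A Blaschke factor whose zero tends to $\mathbb T$ tends to a unimodular constant. So $b_j\to\pm b$ locally uniformly, for a real Blaschke product $b$ of degree at most $q$, and $Q_{b_j}\to\pm bF$ weakly.

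The limit equals $1$ at the origin, so $b(0)\ne0$. Thus $R(b_j)\to R(b)$ and $\Pi(b)\le P$. This proves attainment in (3). It also shows that **$C_q$ is right-continuous in $P$**. ∎

## 4. The convex problem

From now on we also allow any real $H\in\mathcal H^2$ with $H(0)=1$, not necessarily outer. For such $H$, define $C_q^H$ by (3) and (4). Step 5 still applies.

A *pair* $(T,Q)$ consists of $Q\in\mathcal H^2$ with $Q(0)=1$ and $T\in L^1$ with $T\ge|Q|^2$. Then $\log T$ is integrable. Define
$$c(T,Q)=\int(T-|Q|^2)+\|Q-H\|^2=\int T-2\operatorname{Re}\int Q\bar H+\|H\|^2,$$
$$\Phi^H(P)=\sup\Big\{\tfrac12\int\log T:\ c(T,Q)\le P\Big\}.$$
The pairs form a convex set and $c$ is affine, so $\Phi^H$ is concave. It is nonnegative and nondecreasing. It is finite by Jensen's inequality, and unbounded because $(|H|^2+P,H)$ has cost $P$.

The pair $(|Q_b|^2,Q_b)$ has cost $\Pi(b)$. Its value is at least $R(b)$, with equality exactly when $Q_b/b$ is outer. So $C_q^H\le\Phi^H$.

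For outer $H$, each $(S_V,B)$ in (1) gives the pair $Q=(1+B)H$, $T=S_V+|Q|^2$, with the same cost and value. Hence
$$C_q(P)\le C_{\rm FB}(P)\le\Phi^H(P).\tag{6}$$
Both $\sqrt c$ and $\sqrt\Pi$ are $1$-Lipschitz in $H$. So if $\|H-H'\|\le\delta$, then
$$\Phi^{H'}(P)\le\Phi^H\big((\sqrt P+\delta)^2\big),\qquad C_q^{H'}(P)\le C_q^H\big((\sqrt P+\delta)^2\big).\tag{7}$$
If $H=1$, then $c=\int T-1$. Jensen's inequality and (2) then give $\Phi^H=C_1^H=\frac12\log(1+P)$. This settles white noise.

The next lemma restates Kim's optimality conditions [2] in the variable $Q$, following the substitution of [6]. For (1), uniqueness is due to [5, 6]. We give a proof because we need existence and sufficiency for arbitrary $H$.

**Lemma 6.** Let $H$ be nonconstant. For $\lambda>0$ and $Q\in1+z\mathcal H^2$, put
$$T=\max(|Q|^2,\lambda),\qquad \omega=1-\lambda/T,\qquad W=\omega Q .$$

(a) Suppose that the Fourier coefficients of $W$ satisfy
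$$\widehat W(k)=h_k\quad\text{for all }k\ge1.\tag{8}$$
Then $(T,Q)$ is the unique maximizer for $\Phi^H$ at $P=c(T,Q)$, and $Q$ is real.

(b) Every $P>0$ arises in this way.

*Proof.* (a) Let $(T',Q')$ be any pair. By (8), $\int(Q'-Q)\bar H=\int\omega(Q'-Q)\bar Q$. Also $T'-T=\lambda(T'/T-1)+\omega(T'-T)$ and $\omega T=\omega|Q|^2$. Combining these,
$$c(T',Q')-c(T,Q)-\lambda\int\log\frac{T'}T=\int\Big[\lambda\Big(\frac{T'}T-1-\log\frac{T'}T\Big)+\omega\big(T'-|Q'|^2\big)+\omega|Q'-Q|^2\Big].\tag{9}$$
The three terms on the right are nonnegative. If $(T',Q')$ has no larger cost and no smaller value, they all vanish. Then $T'=T$, and $Q'=Q$ on $\{\omega>0\}$. This set has positive measure, since (8) forces $W\ne0$. Hence $Q'=Q$.

The reflected pair $(T(\bar z),\overline{Q(\bar z)})$ is also a maximizer, so $Q$ is real.

(b) The function $\Phi^H$ has a positive supergradient at $P$; call it $1/(2\lambda)$. Every pair then satisfies
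$$c(T',Q')-\lambda\int\log T'\ \ge\ P-2\lambda\Phi^H(P).$$
Take a maximizing sequence $(T_n,Q_n)$ at $P$. After adding constants to $T_n$, its cost is exactly $P$. It is then a minimizing sequence for the left side.

For $w\in\mathbb C$ put $\psi(w)=\min_{t\ge|w|^2}(t-\lambda\log t)$. The minimum is at $t=\max(|w|^2,\lambda)$. The function $\psi$ is convex and $C^1$, has gradient $2(1-\lambda/|w|^2)_+w$, and grows quadratically. So
$$Q\mapsto\int\psi(Q)-2\operatorname{Re}\int Q\bar H$$
is convex, continuous and coercive on $1+z\mathcal H^2$, and has a minimizer $Q$. Differentiating in the directions $z^k$ and $iz^k$ gives (8).

Apply (9) to $(T_n,Q_n)$. The left side tends to $0$. So $t_n=T_n/T$ satisfies $\int(t_n-1-\log t_n)\to0$. For each $\epsilon>0$ there is a constant $K_\epsilon$ with $|\log t|\le\epsilon+K_\epsilon(t-1-\log t)$ for all $t>0$. Hence $\int\log t_n\to0$, and the left side of (9) tends to $P-c(T,Q)$. Thus $c(T,Q)=P$. ∎

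## 5. Analytic spectra

The proof below uses the fact that a real-valued function has conjugate-symmetric Fourier coefficients. This device is classical in extremal problems on Hardy spaces [11, Chapter 8], and [5] applies it to rational spectra.

**Proposition 7.** Let $H$ be nonconstant and holomorphic in $|z|<\rho$, where $\rho>1$. Let $\lambda,Q,T,W$ be given by Lemma 6 at power $P$, and put $N=T-\lambda=Q\bar W$.

(a) $N>0$ almost everywhere and $T=|Q|^2$. Moreover $Q=bO$, where $b$ is a real finite Blaschke product and $O,1/O\in\mathcal H^\infty$.

(b) This $b$ is the only element of $\bigcup_q\mathcal B_q$ with $\Pi(b)\le P$ and $R(b)=\Phi^H(P)$.

(c) The degree of $b$ is bounded independently of $P$.

*Proof.* (a) By (8), $\widehat N(-k)=\sum_{j\ge0}\widehat Q(j)h_{j+k}$ for $k\ge1$. Since $N$ is real-valued,
$$|\widehat N(\pm k)|\le\|Q\|\Big(\sum_{j\ge k}h_j^2\Big)^{1/2}\qquad(k\ge1).\tag{10}$$
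So $N$ extends holomorphically to $1/\rho<|z|<\rho$. It is not identically zero, because $W\ne0$. Hence it has only finitely many zeros near $\mathbb T$. In particular $T>\lambda$ almost everywhere, so $T=|Q|^2$.

By (8), the Fourier series of $\bar W$ defines a holomorphic function $K$ on $1/\rho<|z|<1$, and $K(r\,\cdot)\to\bar W$ in $L^2$ as $r\uparrow1$. Then $(QK)(r\,\cdot)\to N$ in $L^1$. Comparing Laurent coefficients gives
$$N=QK\qquad\text{on }1/\rho<|z|<1.\tag{11}$$
So $Q$ has finitely many zeros in $\mathbb D$. Write $Q=bsO$, with $b$ a finite Blaschke product, $s$ singular inner and $O$ outer. The product $b$ is real because $Q$ is. Since $|O|^2=\lambda+N$ is bounded above and below on $\mathbb T$, both $O$ and $1/O$ are bounded.

Write $N=pN_1$, where $p$ is a polynomial with all its zeros on $\mathbb T$ and $N_1$ has no zeros near $\mathbb T$. By (11), $p/s=bOK/N_1$ has bounded $L^2$ means as $r\uparrow1$. So $p/s\in\mathcal H^2$. Since $p$ is outer, $s$ is constant, and we absorb it into $O$.

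(b) We have $\Phi^H(P)=\int\log|O|=\log|O(0)|=R(b)$ and $\Pi(b)\le\|Q-H\|^2=P$. Suppose $b'$ has the same two properties. Then $(|Q_{b'}|^2,Q_{b'})$ is a maximizer and $Q_{b'}/b'$ is outer. By uniqueness $Q_{b'}=Q$, so $b'=b$.

(c) Put $\nu=\int N$ and $h=\max_{k\ge1}|h_k|>0$. On $\mathbb T$ we have $|W|\le N/\sqrt\lambda$ and $|W|^2\le N$. With (8), these give $h\le\nu/\sqrt\lambda$ and $h^2\le\nu$. Therefore
$$\|Q\|^2=\lambda+\nu\le2\nu^2/h^2 .$$
By (10), as $P$ varies, the functions $N/\nu$ are locally uniformly bounded in the annulus. They have mean $1$ on $\mathbb T$, so no limit of them is identically zero.

The functions $Q/\|Q\|$ are locally uniformly bounded in $\mathbb D$. To see that no limit of them is identically zero, use Parseval's identity:
$$\nu=\overline{\widehat W(0)}+\langle Q,H-1\rangle .$$

* If $\lambda\ge4$, then $|\widehat W(0)|\le\nu/2$. So $|\langle Q,H-1\rangle|\ge\nu/2\ge h\|Q\|/(2\sqrt2)$.
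* If $\lambda<4$, then $|W|\le|Q|$ gives $\|Q\|^2\le4+\|Q\|(1+\|H-1\|)$. So $Q(0)/\|Q\|$ is bounded below.

Thus no sequence of the unit vectors $Q/\|Q\|$ tends to zero weakly, or equivalently, locally uniformly.

By the theorems of Montel and Hurwitz, the number of zeros of $Q$ in $|z|\le\rho^{-1/2}$ is bounded uniformly in $P$. So is the number of zeros of $N$ in $\rho^{-1/2}\le|z|\le1$. By (11), these two counts bound $\deg b$. ∎

**Proof of Theorem 4.** A nonnegative real-analytic $S\not\equiv0$ has finitely many zeros, each of even order. So $S=|p|^2S_1$, where $p$ is a polynomial with all zeros on $\mathbb T$ and $\log S_1$ is real-analytic. Hence $H$ is holomorphic in a disc of radius greater than $1$. Apply Proposition 7 and (6). ∎

## 6. The inertia bound

On the real functions in $\mathcal H^4$, define the continuous quadratic form
$$\beta_H(f)=\int zf^2\bar H .$$
Let $n_\pm(H)$ be the supremum of the dimensions of subspaces on which $\pm\beta_H$ is positive definite.

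**Lemma 8.** The pair $(n_+(H),n_-(H))$ is the inertia of $(h_{i+j+1})_{i,j\ge0}$. If $H$ is outer, it is also the inertia of $\Gamma$.

*Proof.* Definiteness on a finite-dimensional subspace survives a small perturbation of a basis. So $n_\pm(H)$ can be computed on any dense subspace. For real polynomials $f$, we have $\beta_H(f)=\sum h_{i+j+1}f_if_j$.

If $H$ is outer, then $\sqrt H$ is a real outer function in $\mathcal H^4$. Its real polynomial multiples are dense, and
$$\beta_H(f\sqrt H)=\int zf^2S=\sum r_{i+j+1}f_if_j .\qquad∎$$

The key step is that an optimal product of degree $m$ forces about $m/2$ squares of each sign.

**Lemma 9.** In Proposition 7, let $m=\deg b$. One of $n_\pm(H)$ is at least $\lceil m/2\rceil$, and the other is at least $\lfloor m/2\rfloor$.

*Proof.* Let $A(z)=\prod_j(1-\bar a_jz)$. This is a real polynomial, and $b=z^m\bar A/A$ on $\mathbb T$. Let $\tau$ be the sign of $O(0)$. Then $\tau O$ has a real, bounded, zero-free square root.

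For a real polynomial $p$ of degree less than $m$, put $f=p\sqrt{\tau O}/A$. The map $p\mapsto f$ is linear and injective. Since $zf^2\in z\mathcal H^2$, condition (8) lets us replace $\bar H$ by $\bar W=N/(bO)$:
$$\beta_H(f)=\int zf^2\,\frac N{bO}=\tau\int z^{1-m}p^2\,\frac N{|A|^2}.$$
Suppose that $z^{m-1}p(1/z)=\varepsilon p(z)$ with $\varepsilon=\pm1$. Then $z^{1-m}p=\varepsilon\bar p$ on $\mathbb T$, so
$$\beta_H(f)=\tau\varepsilon\int\frac{|p|^2N}{|A|^2}.$$
The integral is positive for $p\ne0$. The polynomials with $\varepsilon=1$ form a space of dimension $\lceil m/2\rceil$. Those with $\varepsilon=-1$ form a space of dimension $\lfloor m/2\rfloor$. ∎

**Proof of Theorem 2(a).** We prove
$$C^H_{q_*}=\Phi^H\tag{12}$$
for every nonconstant $H$ for which $q_*$, computed from $n_\pm(H)$, is finite. Lemma 8 and (6) then give the theorem.

If $H$ is holomorphic beyond the closed disc, Lemma 9 gives $m\le n_++n_-$ and $m\le2\min(n_+,n_-)+1$. So (12) follows from Proposition 7(b).

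For general $H$, put $H_r(z)=H(rz)$ with $0<r<1$. The matrix $(r^{i+j+1}h_{i+j+1})$ is diagonally congruent to $(h_{i+j+1})$, so $H_r$ has the same inertia as $H$. With $\delta=\|H-H_r\|$, (7) gives
$$\Phi^H(P)\le\Phi^{H_r}\big((\sqrt P+\delta)^2\big)=C_{q_*}^{H_r}\big((\sqrt P+\delta)^2\big)\le C_{q_*}^H\big((\sqrt P+2\delta)^2\big).$$
Let $r\uparrow1$ and use the right-continuity of $C_{q_*}^H$. ∎

**Proof of Theorem 2(b) and (c).** We use interleaving, as in [12] and [1]. Let $G$ be $1+z/2$ or $1/(1+z/2)$. Its Hankel matrix has rank one and $\Phi^G(P)>0$, so its optimal product $b$ has degree exactly one.

If $(\lambda,Q)$ satisfies (8) for $G$, then $(\lambda,Q(z^m))$ satisfies (8) for $H=G(z^m)$, with the same cost. So the optimal product for this $H$ is $b(z^m)$, of degree $m$. Uniqueness in Proposition 7(b) and attainment in (3) give
$$C_{m-1}^H(P)<\Phi^H(P).$$
This inequality persists under small $\mathcal H^2$ perturbations of $H$, by (7), the right-continuity of $C_{m-1}^H$ and the continuity of $\Phi^H$.

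For (c), take $G=1/(1+z/2)$ and $m=p$. Every AR($p$) noise has Hankel rank at most $p$, so $C_p=C_{\rm FB}=\Phi^H$ by (12) and (6).

For (b), the substitution $z\mapsto-z$ exchanges $n_+$ and $n_-$ and preserves $C_q^H$ and $\Phi^H$. So assume $n_+\ge n_-$, and put $m=q_*$. The function $H_0=1+z^m/2$ has an antidiagonal Hankel matrix, of inertia $(\lceil m/2\rceil,\lfloor m/2\rfloor)$, and $\lfloor m/2\rfloor=n_-$. Put $d=n_+-\lceil m/2\rceil\in\{0,1,\dots,\infty\}$ and
$$H=H_0+\epsilon\sum_{j=1}^d\frac{2^{-j}z}{1-2^{-j}z},\qquad\text{so that}\qquad\beta_H(f)=\beta_{H_0}(f)+\epsilon\sum_{j=1}^d2^{-j}f(2^{-j})^2 .$$
For small $\epsilon>0$, $H$ is outer and the strict inequality holds. The added form is small and nonnegative, so the negative index remains $n_-$. The functionals $f_0,\dots,f_{m-1}$ and $f(2^{-j})$ are linearly independent, so the positive index is $\lceil m/2\rceil+d=n_+$. Finally, $\Phi^H=C_{\rm FB}$ by (12) and (6). ∎

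**Proof of Corollary 3.** White noise was settled in Section 4. Otherwise $q_*=1$, so by (2) and (3),
$$C_{\rm FB}(P)=\max\{-\log|a|:\ a\in\mathbb R,\ 0<|a|<1,\ (a^{-2}-1)H(a)^2\le P\}.$$
For $a\in(-1,1)$ we have $H'(a)=\beta_H\big(1/(1-az)\big)$. So $\sigma H'(a)\ge0$ by Lemma 8. Also $H(a)>0$, since $H(0)=1$ and $H$ has no zeros in $\mathbb D$.

Thus, of the two choices $a=\pm x$, the choice $a=-\sigma x$ costs no more power. Its power $(x^{-2}-1)H(-\sigma x)^2$ decreases strictly from $\infty$ to $0$ on $(0,1)$. This proves the formula.

For the examples, note that a Hankel matrix of moments of a positive measure is positive semidefinite.

1. For $k\ge1$, $r_k=\sum_jw_jt_j^k$ with $w_j,t_j>0$. So $(r_{k+1})_{k\ge0}$ is a moment sequence.
2. The spectral density is comparable to $|\theta|^{1-2\alpha}$, so $\log S\in L^1$. For $k\ge1$, up to a positive constant,
$$r_k=(2\alpha-1)\int_{-1}^1(1-|u|)(k+u)^{2\alpha-2}\,du .$$
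Here $(k+u)^{2\alpha-2}$ is a positive constant times $\int_0^\infty e^{-(k+u)s}s^{1-2\alpha}ds$. So $(\sigma r_{k+1})_{k\ge0}$ is a moment sequence in the variable $e^{-s}$.
3. For $k\ge1$, the beta integral gives $h_k=\frac{\sin\pi d}{\pi}\int_0^1t^{k-1}t^d(1-t)^{-d}dt$. Apply Lemma 8 with $\sigma=\operatorname{sign}d$. ∎

## 7. Proof of Theorem 5

**(a)** Let $G=\sum_{k\le q}h_kz^k$. Then $\|H-G\|=\delta_q$, and the Hankel matrix of $G$ has rank at most $q$. So $C_q^G=\Phi^G$, by (12) or by the white case. Neither requires $G$ to be outer. Applying (7) twice, and then concavity with $\Phi^H(0)\ge0$, we get
$$C_q(P)\ge\Phi^G\big((\sqrt P-\delta_q)^2\big)\ge\Phi^H\big((\sqrt P-2\delta_q)^2\big)\ge\big(1-2\delta_q/\sqrt P\big)^2\,\Phi^H(P).$$
Now use (6).

**(b)** We choose the maximizer first and read the noise off from (8).

Take nonzero, nonnegative, even functions $u_+,u_-\in C^\infty(\mathbb T)$ with disjoint supports and equal integrals. Let $g$ be the real holomorphic function with $g(0)=0$ and $2\operatorname{Re}g=u_+-u_-$ on $\mathbb T$. It is smooth on the closed disc. For $\epsilon>0$ put $\lambda=1$ and $Q=e^{\epsilon g}$. In the notation of Lemma 6,
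$$T=e^{\epsilon u_+},\qquad W=(1-e^{-\epsilon u_+})\,e^{\epsilon g},\qquad T-|Q|^2=1-e^{-\epsilon u_-}.$$
The function $W$ is smooth and has real Fourier coefficients. Absolutely convergent Fourier series form a Banach algebra, so $\sum_k|\widehat W(k)|=O(\epsilon)$. Fix $\epsilon$ so that this sum is at most $\frac12$, and define
$$H(z)=1+\sum_{k\ge1}\widehat W(k)z^k .$$
Then $|H-1|\le\frac12$ on the closed disc. So $H$ is outer, and $S=|H|^2$ is smooth, even and strictly positive.

The function $H$ is not constant. Otherwise $\bar W$ would be a nonzero $\mathcal H^2$ function vanishing on the support of $u_-$, which has positive measure.

Condition (8) holds by construction. By Lemma 6(a), $(T,Q)$ is the unique maximizer for $\Phi^H$ at $P=c(T,Q)>0$. It comes from the following admissible choice in (1):
$$B=Q/H-1\in z\mathcal H^\infty,\qquad S_V=1-e^{-\epsilon u_-}\ne0 .$$
Hence $C_{\rm FB}(P)=\Phi^H(P)$, and this $(S_V,B)$ is the only maximizer of (1).

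Finally, suppose $C_q(P)=C_{\rm FB}(P)$ for some $q$. Attainment in (3) would give a maximizer of the form $(|Q_b|^2,Q_b)$. This contradicts $T\ne|Q|^2$. ∎

## References

[1] J. Su, G. Han, S. Shamai, *Second-order Schalkwijk–Kailath coding for autoregressive Gaussian channels*, arXiv:2601.09329.

[2] Y.-H. Kim, *Feedback capacity of stationary Gaussian channels*, IEEE Trans. Inf. Theory 56 (2010).

[3] M. S. Derpich, J. Østergaard, *Comments on "Feedback capacity of stationary Gaussian channels"*, IEEE Trans. Inf. Theory 70 (2024).

[4] D. Fay, O. Sabag, *Feedback capacity of stationary Gaussian channels: an optimal Schalkwijk–Kailath scheme*, arXiv:2609.12069.

[5] J. Su, Y. Xu, G. Han, *Variational characterization of Gaussian feedback capacity: approximation and attainment*, arXiv:2609.15977.

[6] T. Liu, G. Han, *Feedback capacity of stationary Gaussian channels further examined*, IEEE Trans. Inf. Theory 65 (2019); arXiv:1702.03059.

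[7] T. M. Cover, S. Pombra, *Gaussian feedback capacity*, IEEE Trans. Inf. Theory 35 (1989).

[8] S. Butman, *Linear feedback rate bounds for regressive channels*, IEEE Trans. Inf. Theory 22 (1976).

[9] N. Elia, *When Bode meets Shannon: control-oriented feedback communication schemes*, IEEE Trans. Automat. Control 49 (2004).

[10] J. Liu, N. Elia, *Gaussian channels with feedback: optimality, fundamental limitations, and connections of communication, estimation, and control*, arXiv:cs/0512097.

[11] P. L. Duren, *Theory of $H^p$ Spaces*, Academic Press, 1970.

[12] Y.-H. Kim, *Feedback capacity of the first-order moving average Gaussian channel*, IEEE Trans. Inf. Theory 52 (2006).
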